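\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Local Spectral Data of Drums: Echoes at One Point and Uniqueness of the Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a smooth plane domain from the sound it makes when struck at a single interior point $p$. The data are the local Weyl counting function of the Dirichlet Laplacian and its spatial derivatives of order at most $M$ at $p$. We prove that they determine a strictly star-shaped domain, among all smooth domains, if the distance from $p$ along the boundary is nowhere flat and has at most $M$ local minima. It follows that every smooth convex plane domain is determined by eleven real functions of the frequency, recorded at any one point of a nonempty open subset. For a class of axially symmetric domains, in any dimension, no derivatives are needed. We assume neither analyticity nor closeness to a known shape.
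\end{abstract}

\section{Introduction}

This paper deals with the determination of a drum from what is heard when it is struck at one point. Let $\Omega$ be a smooth bounded plane domain, and let $\phi_j$ be a real orthonormal basis of Dirichlet eigenfunctions, $-\Delta\phi_j=\lambda_j^2\phi_j$. The local Weyl counting function is
\[
N_\Omega(x,\lambda)=\sum_{\lambda_j\le\lambda}\phi_j(x)^2 .
\]
The function $N_\Omega(p,\cdot)$ lists the frequencies excited by a strike at $p$, with their strengths. It is equivalent to the echo that returns to a receiver placed at the source. Buser, Conway, Doyle \& Semmler \cite{BCDS} found noncongruent polygons with marked points at which these functions coincide. We ask whether finitely many scalar records of this kind, taken at a single point, can determine a smooth domain.

Our main result gives a positive answer for every smooth convex plane domain. The records are
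\begin{equation}\label{eq:data}
(\partial_{x_1}+i\partial_{x_2})^kN_\Omega(p,\cdot),\qquad k=0,\dots,M ,
\end{equation}
that is, $2M+1$ real functions of $\lambda$. At almost every $p$ some finite $M$ suffices, and $M=5$ suffices on a nonempty open set of points (Theorem~\ref{thm:convex}). The competing domain may be any smooth domain. This follows from a local theorem, in which echoes up to time $2R_0$ determine the boundary up to distance $R_0$ (Theorem~\ref{thm:main}). We also show that an arbitrary smooth plane domain is determined by $N_\Omega$ and $\nabla_xN_\Omega$ at finitely many points (Corollary~\ref{cor:finite}).

The question goes back to Kac \cite{Kac}. The eigenvalues alone do not determine a polygon; see Gordon, Webb \& Wolpert \cite{GWW}. They do determine a domain within a class of symmetric analytic domains (Zelditch \cite{Z}), and they determine ellipses of small eccentricity (Hezari \& Zelditch \cite{HZ}). Wyman \& Xi \cite{WX} asked whether $N_\Omega(p,\cdot)$ locates $p$ in a known drum. For an unknown drum, the results closest to ours use a continuum of points. Wang, Wyman \& Xi \cite{WWX} recover a metric with simple spectrum from the local Weyl function at all points. Bosi, Kurylev \& Lassas \cite{BKL} use eigenfunctions on an open set. Liu \cite{Liu} determines a Lipschitz plane domain from coincident source and receiver data on an open set, at one frequency. From such data on a closed curve, over an interval of frequencies, he obtains a comparison of spectra. We know of no earlier result that determines every smooth convex domain from finitely many records at one point.

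The same problem arises in acoustics, where a room or an obstacle is probed with a few transducers. Dokmani\'c \textit{et al.} \cite{Dok} reconstruct convex polyhedral rooms from arrival times. Ikehata \cite{Ike} extracts geometric information at the nearest points of an obstacle from one reflected wave. Christiansen \cite{Chr} determines strictly convex analytic obstacles from generalized backscattering data in two directions. Kn\"oller \& Nick \cite{KN} analyze the domain derivative in the time domain and reconstruct boundaries numerically from a few receivers. The singularities of an echo see the boundary only at the reflection points of returning rays. For a boundary that is merely smooth, we have to use the smooth part of the echo as well.

We do so by comparing the domains on circles of increasing radius $r$ about $p$. Hadamard's formula shows that equal echoes force the first $M$ weighted trigonometric moments of the two sections at radius $r$ to agree, up to a Volterra remainder. Reductions to Volterra equations are classical in one dimension; for coincident sources and receivers, see Rakesh \cite{Rak}. We test the moments against a polynomial of prescribed sign, a device from the Markov moment problem \cite{KrN}. This yields a stability estimate of H\"older type, which is too weak for uniqueness but forces both sections to have the same number of arcs. A linear estimate then becomes available, and it absorbs the remainder.

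Section~\ref{sec:2} collects the facts on waves that we need. Section~\ref{sec:3} states the result for symmetric domains. In Section~\ref{sec:4} we remove the symmetry in the plane and give the proofs of both results. Section~\ref{sec:5} treats convex drums.

\section{Echoes in smooth domains}\label{sec:2}

A \emph{domain} is a bounded connected open subset of $\R^n$, $n\ge2$, that lies locally on one side of its $C^\infty$ boundary. Its outer unit normal is $\nu$. Unless stated otherwise, the observation point is the origin, and all domains contain it. We write $B_r=\{|x|<r\}$ and $u\wedge v=\min(u,v)$.

Let $\chi_+^a(t)=t_+^a/\Gamma(a+1)$, continued analytically in $a$. Its Laplace transform is $z^{-a-1}$, and $\chi_+^a*\chi_+^b=\chi_+^{a+b+1}$. All convolutions are in time.

\subsection{The wave kernel}

The retarded Dirichlet wave kernel is
\[
E_\Omega(t,x,y)=\chi_+^0(t)\sum_j\lambda_j^{-1}\sin(\lambda_jt)\phi_j(x)\phi_j(y).
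\]
Its Laplace transform is the Green function $G_\Omega(z;x,y)$ of $-\Delta+z^2$. For $t>0$ we set
\[
e_\Omega(t,x)=E_\Omega(t,x,x)=\int\lambda^{-1}\sin(\lambda t)\,\mathrm{d}_\lambda N_\Omega(x,\lambda).
\]
This is a distribution in $t$ that depends smoothly on $x\in\Omega$. The difference $e_{\tO}-e_\Omega$ vanishes for small $t$, and we extend it by zero to $t\le0$. For a homogeneous polynomial $P$, we define the \emph{echo}
\[
e_\Omega^P(t)=P(\partial_x)e_\Omega(t,x)|_{x=0}.
\]
It is determined by $P(\partial_x)N_\Omega(0,\cdot)$. In the plane, $e^{(k)}_\Omega$ denotes the echo for $P=(x_1+ix_2)^k$.

The next theorem lists three standard facts. We refer to \cite[Ch.~24]{Hor} and \cite[Ch.~2, 6]{Tay} for (a) and (b), and to \cite[Ch.~15]{Gar} for Hadamard's formula (c).

\begin{theorem}\label{thm:facts}
Let $(\partial_t^2-\Delta)u=F$ in $\Omega$, $u=g$ on $\partial\Omega$, and $u=0$ for $t<0$.
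\begin{enumerate}
\item[(a)] If $d$ is $1$-Lipschitz and $F,g$ vanish for $t<d(y)$, then so does $u$. For solutions of finite energy, a Lipschitz boundary suffices.
\item[(b)] There is $K_0=K_0(n)$ with the following property. If $F,g$ are $C^K$ and vanish near $t=0$, then $u$ is $C^{K-K_0}$. On $[0,T]$ its norm is at most $Ce^{CT}$ times those of $F$ and $g$. The same holds jointly in parameters on which $F,g$ depend, and $C$ is uniform over compact smooth families of domains.
\item[(c)] For a smooth family $\Omega_\tau$ with normal velocity $v$, and for $z>0$,
\[
\partial_\tau G_{\Omega_\tau}(z;x,x')=\int_{\partial\Omega_\tau}v\,\partial_\nu G_{\Omega_\tau}(z;x,y)\,\partial_\nu G_{\Omega_\tau}(z;x',y)\dd S(y).
\]
The left-hand side is smooth across $x=x'$.
\end{enumerate}
\end{theorem}

\subsection{Exit radii}

The \emph{exit radius} of $\Omega$ is
\[
\rho_\Omega(\omega)=\inf\{r>0: r\omega\notin\Omega\},\qquad\omega\in S^{n-1}.
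\]
It is lower semicontinuous. The exit is \emph{transversal} if $\nu\cdot\omega>0$ at the point $\rho_\Omega(\omega)\omega$. By the implicit function theorem, the directions of transversal exit form an open set on which $\rho_\Omega$ is smooth. For smooth $f>0$ on $S^{n-1}$, we write $\Omega_f=\{r\omega:0\le r<f(\omega)\}$. These are the strictly star-shaped domains.

\begin{lemma}\label{lem:model}
Let $R>0$.
\begin{enumerate}
\item[(a)] Suppose that the exit is transversal whenever $\rho_\Omega(\omega)\le R$. Then there are $R'>R$ and a smooth $f>0$ such that $f\wedge R'=\rho_\Omega\wedge R'$. All echoes of $\Omega$ and $\Omega_f$ agree for $0<t<2R'$.
\item[(b)] If $\rho_\Omega\wedge R=f\wedge R$ for some smooth $f>0$, then the hypothesis of (a) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The directions of nontransversal exit form a compact set, on which $\rho_\Omega>R$. By semicontinuity, $\rho_\Omega>R''$ on this set for some $R''>R$. Fix $R'\in(R,R'')$. Let $\eta$ be smooth and nondecreasing, with $\eta(r)=r$ for $r\le R'$ and $\eta$ constant for $r\ge R''$. Then $f=\eta\circ\rho_\Omega$ is smooth and $f\wedge R'=\rho_\Omega\wedge R'$.

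The set $U=\Omega_f\cap B_{R'}$ lies in both domains, and $\partial U\cap B_{R'}$ lies in both boundaries. Consider the difference of the two wave kernels with source $x$ near $0$, smoothed in time. It solves the homogeneous wave equation in $U$ and vanishes on $\partial U\cap B_{R'}$. On $|y|=R'$ it vanishes until time $R'-|x|$. By Theorem~\ref{thm:facts}(a), it vanishes for $t<2R'-|x|-|y|$. We set $y=x$ and differentiate at $x=0$.

(b) Let $y=\rho_\Omega(\omega)\omega$ with $|y|\le R$. The domain $\Omega$ contains $\Omega_f\cap B_R$, whose radial function $f\wedge R$ is Lipschitz and equals $|y|$ at $\omega$. Hence $\Omega$ contains a truncated open cone with vertex $y$ and axis $-\omega$. Every direction $\xi$ of this cone satisfies $\nu(y)\cdot\xi\le0$. Since the cone is open, $\nu(y)\cdot\omega>0$.
\end{proof}

\subsection{The first reflected front}

Fix smooth $f,\tf>0$, and put
\[
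f_\tau=(1-\tau)f+\tau\tf,\qquad\Omega_\tau=\Omega_{f_\tau},\qquad0\le\tau\le1 .
\]
Let $x$ range over a small ball $X$ about $0$, and write $d=|y-x|$. For $y\in\partial\Omega_\tau$, let $\gamma=\nu(y)\cdot(y-x)/d$ be the cosine of the angle of incidence. At $x=0$ and $y=f_\tau(\omega)\omega$ it equals
\[
\gamma_\tau(\omega)=f_\tau\,(f_\tau^2+|\nabla f_\tau|^2)^{-1/2}.
\]
Thus $\gamma$ has a positive lower bound if $X$ is small.

Given $M\ge0$, fix an integer $m\ge M+K_0+3$ and set $a=m+(n-3)/2$. We define
\[
u_\tau=\chi_+^a*E_{\Omega_\tau},\qquad q_\tau(t,x,y)=\partial_{\nu(y)}u_\tau(t,x,y),\quad y\in\partial\Omega_\tau .
\]
With $\beta=(1-n)/2$, the free wave kernel is $\frac12\pi^\beta\chi_+^\beta(t^2-d^2)$ for $t>0$. Factoring $t^2-d^2$, we find that its convolution with $\chi_+^a$ is
\[
u^0=\chi_+^m(t-d)\,\alpha(t-d,d),\qquad\alpha(0,d)=c_nd^\beta,\quad c_n=\tfrac12(2\pi)^\beta,
\]
where $\alpha$ is smooth on $[0,\infty)\times(0,\infty)$.

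The difference $u_\tau-u^0$ solves the homogeneous wave equation with boundary values $-u^0$. These are $C^{m-1}$ and grow polynomially in $t$. By Theorem~\ref{thm:facts}(b), $q_\tau$ and its $x$-derivatives up to order $M$ are continuous and $O(e^{Ct})$, uniformly in $\tau$. The following lemma is the usual construction of geometrical optics, with the uniformity that we need.

\begin{lemma}\label{lem:front}
There is $\delta>0$ such that, for $\tau\in[0,1]$, $x\in X$, $y\in\partial\Omega_\tau$ and $t<d+\delta$,
\[
q_\tau(t,x,y)=\chi_+^{m-1}(t-d)\,b_\tau(t-d,x,y),\qquad b_\tau(0,x,y)=-2c_n\gamma d^\beta .
\]
Each derivative of $b_\tau(\sigma,x,y)$ in $(\sigma,x)\in[0,\delta)\times X$ is bounded uniformly in $\tau$ and $y$.
\end{lemma}

\begin{proof}
Since $\gamma$ is bounded below, the problem
\[
|\nabla S|=1,\qquad S=d\ \text{ and }\ \partial_\nu S=-\gamma\ \text{ on }\partial\Omega_\tau
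\]
has a solution in a collar of $\partial\Omega_\tau$ of uniform width. The solution is smooth in $(\tau,x,y)$. We have $\partial_\nu d=\gamma$, so in a thinner collar
\begin{equation}\label{eq:collar}
S-d\ge c\operatorname{dist}(y,\partial\Omega_\tau).
\end{equation}
Given a large $K$, put $u^1=\sum_{j=0}^Ka_j(y)\chi_+^{m+j}(t-S)$. Here the $a_j$ solve
\[
(2\nabla S\cdot\nabla+\Delta S)a_j=\Delta a_{j-1},\qquad a_{-1}=0 .
\]
We choose their boundary values so that $u^0+u^1=O((t-d)_+^{m+K+1})$ on $\partial\Omega_\tau$. In particular $a_0=-c_nd^\beta$ there. The transport equations give
\[
(\partial_t^2-\Delta)u^1=-(\Delta a_K)\chi_+^{m+K}(t-S).
\]

Let $\zeta(y)$ be a cutoff supported in the collar and equal to $1$ near the boundary. By \eqref{eq:collar}, there is $\delta>0$, independent of $K$, such that $S>d+\delta$ on the support of $\nabla\zeta$. Hence, in the set $\{t<d+\delta\}$, the remainder $u_\tau-u^0-\zeta u^1$ solves the problem of Theorem~\ref{thm:facts} with
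\[
F=\zeta(\Delta a_K)\chi_+^{m+K}(t-S),\qquad g=-(u^0+u^1).
\]
These data are $C^K$ in $(t,x,y)$ and vanish for $t<d$. Let $w$ be the solution with these data on the whole cylinder. By Theorem~\ref{thm:facts}(a), $w$ equals the remainder for $t<d+\delta$ and vanishes for $t<d$. By part (b), $w$ is $C^{K-K_0}$.

Taylor's formula now shows that $\partial_\nu w$ is $\chi_+^{m-1}(t-d)$ times a function of class $C^{K-K_0-m}$ that vanishes at $t=d$. Each of $\partial_\nu u^0$ and $\partial_\nu u^1$ is $\chi_+^{m-1}(t-d)$ times a smooth function, equal to $-c_n\gamma d^\beta$ at $t=d$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

\section{Uniqueness and radius of determination -- symmetric domains}\label{sec:3}

We begin with a class of domains in $\R^n$ for which a single record suffices. It consists of mirror symmetric domains if $n=2$, and of bodies of revolution if $n\ge3$.

\begin{assumption}\label{ass:sym}
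The domain is $\Omega_f$, where $f(\omega)$ is smooth and positive, depends only on $\omega_n$, and is a nonincreasing function of $\omega_n$.
\end{assumption}

\begin{theorem}\label{thm:sym}
Let $\Omega$ and $\tO$ satisfy Assumption~\ref{ass:sym}. If
\[
e_\Omega(t,0)=e_{\tO}(t,0)\qquad\text{for }0<t<2R_0,
\]
then $\Omega\cap B_{R_0}=\tO\cap B_{R_0}$. In particular, $N_\Omega(0,\cdot)=N_{\tO}(0,\cdot)$ implies $\Omega=\tO$.
\end{theorem}

This is the case $M=0$ of the argument in Section~\ref{sec:4}. The proof is given after Proposition~\ref{prop:volterra}.

\begin{remark}
Theorem~\ref{thm:sym} is an analogue for drums of the local Borg--Marchenko theorem of Simon \cite{Sim}. The observation time is optimal, here and below. By finite speed of propagation, a change of the domain outside $B_{R_0}$ does not affect the echoes before time $2R_0$.
\end{remark}

\section{Uniqueness and radius of determination -- general plane domains}\label{sec:4}

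In the plane we write $\omega=(\cos\psi,\sin\psi)$ and regard $\rho_\Omega$ as a function of $\psi$. Let $M\ge1$ and $R_0>0$.

\begin{assumption}\label{ass:main}
\begin{enumerate}
\item[(a)] The exit is transversal whenever $\rho_\Omega(\psi)<R_0$.
\item[(b)] At every such $\psi$, some derivative of $\rho_\Omega$ of positive order is nonzero.
\item[(c)] For every $r<R_0$, the set $\{\rho_\Omega<r\}$ has at most $M$ components.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:minima}
Each component in (c) contains a local minimum of $\rho_\Omega$. So (c) holds if there are at most $M$ local minima. Nothing is assumed outside $B_{R_0}$. The theorem below therefore also applies to the exterior of an obstacle, truncated by a large disc.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ satisfy Assumption~\ref{ass:main}, and let $\tO\subset\R^2$ be any domain containing the origin. Suppose that
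\[
e^{(k)}_\Omega(t)=e^{(k)}_{\tO}(t)\qquad\text{for }0<t<2R_0,\quad k=0,\dots,M .
\]
Then $\rho_\Omega\wedge R_0=\rho_{\tO}\wedge R_0$. If, in addition, $R_0>\sup\rho_\Omega$, then $\tO=\Omega$.
\end{theorem}

We first compare two star-shaped domains in $\R^n$. Let $f,\tf>0$ be smooth, with
\begin{equation}\label{eq:agree}
f\wedge R=\tf\wedge R .
\end{equation}
For $r>R$ we set $A_r=\{f<r\}$, $\tilde A_r=\{\tf<r\}$ and
\[
s_r=\mathbf 1_{A_r}-\mathbf 1_{\tilde A_r},\qquad\mu(r)=\int_{S^{n-1}}|s_r|\dd\omega,\qquad V(r)=\int_R^r\mu(r')\dd r' .
\]
Then $V(r)$ is the $L^1$ norm of $f\wedge r-\tf\wedge r$.

\begin{proposition}\label{prop:volterra}
Assume \eqref{eq:agree}, and let $\mathcal P$ be a finite set of homogeneous polynomials. Suppose that $e^P_{\Omega_f}=e^P_{\Omega_{\tf}}$ on $(0,2R')$ for all $P\in\mathcal P$, where $R'>R$. Then there are constants $\delta',w_0,C>0$ and measurable weights $w_r:S^{n-1}\to[w_0,1]$ such that
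\begin{equation}\label{eq:volterra}
\Big|\int_{S^{n-1}}s_r\,w_r\,T\dd\omega\Big|\le C\,\|T\|_{L^\infty(S^{n-1})}\,V(r)
\end{equation}
for almost every $r\in(R,R+\delta')$ and every $T$ in the span of $\mathcal P$.
\end{proposition}

\begin{proof}
Let $M$ bound the degrees in $\mathcal P$. For the family $\Omega_\tau$ we have $v\dd S=(\tf-f)f_\tau^{n-1}\dd\omega$. We integrate Hadamard's formula in $\tau$, set $x'=x$, and multiply by $z^{-2a-2}$. The Laplace transform of $q_\tau$ is $z^{-a-1}\partial_\nu G_{\Omega_\tau}$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:hadamard}
\chi_+^{2a+1}*(e_{\Omega_{\tf}}-e_{\Omega_f})(t,x)
=\int_0^1\!\!\int_{S^{n-1}}(\tf-f)f_\tau^{n-1}\,(q_\tau*q_\tau)(t,x,f_\tau\omega)\dd\omega\dd\tau .
\end{equation}
Put $\sigma=t-2d$. For $\sigma<\delta$, Lemma~\ref{lem:front} gives $q_\tau*q_\tau=\chi_+^{2m-1}(\sigma)B_\tau(\sigma,x,y)$, where
\[
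B_\tau(\sigma,x,y)=\frac{\Gamma(2m)}{\Gamma(m)^2}\int_0^1(\xi(1-\xi))^{m-1}\,b_\tau(\xi\sigma,x,y)\,b_\tau((1-\xi)\sigma,x,y)\dd\xi .
\]
In particular, $B_\tau(0,x,y)=4c_n^2\gamma^2d^{1-n}$.

Only directions with $f\ne\tf$ contribute to \eqref{eq:hadamard}, and for these $f_\tau\ge R$ by \eqref{eq:agree}. Let $\delta'=\min(\delta/4,R'-R)$. For $t<2R+2\delta'$ and $|x|<\delta/4$, we then have $\sigma<\delta$ throughout the integral.

Let $P\in\mathcal P$ have degree $k$. We apply $P(\partial_x)$ to \eqref{eq:hadamard} at $x=0$, followed by $\partial_t^{2m-1-k}$. The left-hand side vanishes for $t<2R'$. On the right, $\nabla_x\sigma=2\omega$ at $x=0$. The term in which all $2m-1$ derivatives fall on $\chi_+^{2m-1}$ is $2^kP(\omega)\chi_+^0(\sigma)B_\tau$. Every other term contains a factor $\chi_+^j(\sigma)$ with $j\ge1$. After division by $2^{k+2}c_n^2$ we obtain, for almost every $t<2R+2\delta'$,
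\[
\int_0^1\!\!\int_{S^{n-1}}(\tf-f)\,\chi_+^0(t-2f_\tau)\,K_P(\tau,\omega,t-2f_\tau)\dd\omega\dd\tau=0 .
\]
Here $K_P$ and $\partial_\sigma K_P$ are bounded, and
\[
K_P(\tau,\omega,0)=\gamma_\tau(\omega)^2P(\omega).
\]

For each $\omega$ with $f\ne\tf$, we substitute $r'=f_\tau(\omega)$ and write $\tau=\tau(r',\omega)$. The measure $(\tf-f)\dd\tau$ becomes $s_{r'}(\omega)\dd r'$. With $t=2r$, this gives
\[
\int_R^r\!\!\int_{S^{n-1}}s_{r'}(\omega)\,K_P\big(\tau(r',\omega),\omega,2r-2r'\big)\dd\omega\dd r'=0 .
\]
The left-hand side is Lipschitz in $r$. We differentiate it and obtain, for almost every $r$,
\[
\int_{S^{n-1}}s_r\,\gamma_{\tau(r,\omega)}^2\,P\dd\omega=-2\int_R^r\!\!\int_{S^{n-1}}s_{r'}\,\partial_\sigma K_P\dd\omega\dd r' .
\]
The right-hand side is bounded by $CV(r)$. Set $w_r=\gamma_{\tau(r,\omega)}^2$ where $s_r\ne0$, and $w_r=1$ elsewhere. This weight does not depend on $P$, so \eqref{eq:volterra} follows by linearity.
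\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Write $\Omega=\Omega_f$ and $\tO=\Omega_{\tf}$. Let $R>0$ be the largest number in $(0,R_0]$ for which \eqref{eq:agree} holds, and suppose that $R<R_0$. The sets $A_r$ and $\tilde A_r$ are caps with the same centre, so $s_r$ has one sign. With $T=1$, inequality \eqref{eq:volterra} gives $w_0V'\le CV$. Since $V(R)=0$, Gronwall's inequality shows that $V=0$ on $(R,R+\delta')$. This contradicts the choice of $R$.
\end{proof}

Without symmetry, $s_r$ changes sign, and we have no a priori bound on the number of sign changes. The next lemma overcomes this.

\begin{lemma}\label{lem:moment}
Let $n=2$, and assume \eqref{eq:agree}. Suppose that $f-R$ vanishes to finite order at each of its zeros, and that $A_r$ has at most $M$ components for $r$ slightly larger than $R$. If \eqref{eq:volterra} holds for all trigonometric polynomials $T$ of degree at most $M$, then $V(r)=0$ for some $r>R$.
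\end{lemma}

\begin{proof}
Write $\eps=r-R$. Estimates below hold for almost every sufficiently small $\eps>0$.

The set $Z=\{f=R\}$ is finite, and $f$ is strictly monotone on each side of each of its points. We call a point of $Z$ a \emph{minimum}, a \emph{maximum} or a \emph{crossing}, according to the behaviour of $f$. Let $Z_+$ be the set of minima and crossings.

The equation $f=r$ has two solutions near each minimum, one near each crossing, and no others. They are simple, and they are the endpoints of the components of $A_r$. We denote them by $\psi_1,\dots,\psi_{2L}$, where $L\le M$. If $L=0$, then $A_r$ is empty or the whole circle. In that case $s_r$ has one sign, and we conclude as in the preceding proof. So let $L\ge1$.

\smallskip
\emph{Step 1: a H\"older estimate.} Put
\[
T_r(\psi)=\pm\prod_{j=1}^{2L}\sin\frac{\psi-\psi_j}{2},
\]
with the sign chosen so that $T_r>0$ on $A_r$. This is a trigonometric polynomial of degree $L$, and $s_rT_r\ge0$. Hence \eqref{eq:volterra} gives
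\begin{equation}\label{eq:sign}
\int|s_r|\,|T_r|\dd\psi\le CV(r).
\end{equation}
At most two of the $\psi_j$ approach any one point as $\eps\to0$. Therefore $|T_r(\psi)|\ge c\min_j|\psi-\psi_j|^2$. On at least half of the set $\{s_r\ne0\}$, the distance to the $\psi_j$ is at least $\mu(r)/(8L)$. Thus $\mu^3\le CV$. Since $V'=\mu$ and $V(R)=0$, integration yields
\begin{equation}\label{eq:holder}
V(r)\le C\eps^{3/2},\qquad\mu(r)\le C\eps^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: $\tf$ has the same minima and crossings at level $R$.} Suppose first that $\tf(\theta)=R$ at some $\theta\notin Z$. By \eqref{eq:agree}, $f>R$ and $\tf\ge R$ near $\theta$. So $\tf(\psi)\le R+C|\psi-\theta|^2$, and $\tilde A_r\setminus A_r$ contains an interval about $\theta$ of length $c\eps^{1/2}$. On this interval $|T_r|\ge c$. Then \eqref{eq:sign} and \eqref{eq:holder} give $\eps^{1/2}\le C\eps^{3/2}$, which is false. Hence $\{\tf=R\}\subset Z$.

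At a crossing, $\tf=f$ on one side by \eqref{eq:agree}. The two functions therefore have the same Taylor series there, and $\tf$ also has a crossing of finite order. Near a maximum, $\tf=f$ on both sides. On the set $\{s_r\ne0\}$ we have $R\le f\wedge\tf<r$. It follows that this set lies in any given neighbourhood of $Z_+$ when $\eps$ is small.

Now let $\theta$ be a minimum, and let $I$ be a small fixed interval about it. Then $\tf\ge R$ on $I$. Suppose that $\tf(\theta)>R$. For $I$ small enough, $s_r=\mathbf 1_{A_r}$ on $I$, and $|A_r\cap I|\ge c\eps^{1/2}$. The set $Z_+$ has at most $2M$ points. So there is a real trigonometric polynomial $T$ of degree at most $M$, independent of $r$, with $T(\theta)=1$ and $T=0$ on $Z_+\setminus\{\theta\}$. By \eqref{eq:holder},
\[
\int s_rw_rT\dd\psi\ge c\eps^{1/2}-o(1)\mu(r)\ge\tfrac c2\eps^{1/2}.
\]
This contradicts \eqref{eq:volterra}, because $V(r)\le C\eps^{3/2}$. Hence $\tf(\theta)=R$.

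Let $l\ge2$ be the order of vanishing of $f-R$ at $\theta$. Then
\[
|\tilde A_r\cap I|\le|A_r\cap I|+\mu(r)\le C\eps^{1/l}.
\]
If $\tf-R$ vanished to infinite order at $\theta$, the left-hand side would be at least $c\eps^{1/(2l)}$. So $\tf$ has a minimum of finite order at $\theta$, and it is strictly monotone on each side.

\smallskip
\emph{Step 3: a linear estimate.} By Step 2, the set $\{s_r\ne0\}$ consists of $2L$ disjoint intervals, some possibly empty. Each of them joins a solution of $f=r$ to the corresponding solution of $\tf=r$, and $s_r$ is constant on it. There is one interval near each crossing and one on each side of each minimum $\theta$. Both $f-R$ and $\tf-R$ are $O(|\psi-\theta|^2)$, so the latter two intervals have distance at least $c\eps^{1/2}$ from $\theta$.

We mark each minimum, and one fixed point in each open arc between consecutive points of $Z_+$. Each of the $2L$ gaps between consecutive intervals then contains exactly one mark. Give every interval the sign of $s_r$ on it, and give empty intervals any sign. Around the circle the sign changes an even number of times. Let $\theta_1,\dots,\theta_{2L'}$, $L'\le L$, be the marks in the gaps where it changes. For one choice of sign,
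\[
T(\psi)=\pm\prod_{j=1}^{2L'}\sin\frac{\psi-\theta_j}{2}
\]
satisfies $s_rT\ge0$. Its zeros are simple and belong to a fixed finite set that contains no crossing. Hence $|T|\ge c\eps^{1/2}$ on all the intervals. Now \eqref{eq:volterra} gives
\[
V'(r)=\mu(r)\le C(r-R)^{-1/2}\,V(r).
\]
The coefficient is integrable and $V(R)=0$. By Gronwall's inequality, $V$ vanishes near $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the largest number in $(0,R_0]$ with $\rho_\Omega\wedge R=\rho_{\tO}\wedge R$. It exists because both domains contain a ball about the origin. Suppose that $R<R_0$.

By Assumption~\ref{ass:main}(a), Lemma~\ref{lem:model}(a) applies to $\Omega$ and gives a function $f$. Then $\rho_{\tO}\wedge R=f\wedge R$. By Lemma~\ref{lem:model}(b), part (a) also applies to $\tO$ and gives a function $\tf$. We may take the same $R'\in(R,R_0)$ for both.

The functions $f,\tf$ satisfy \eqref{eq:agree}, and the echoes $e^{(k)}$, $k\le M$, of $\Omega_f$ and $\Omega_{\tf}$ agree on $(0,2R')$. The kernels are real, so Proposition~\ref{prop:volterra} applies with
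\[
\mathcal P=\{(x_1\pm ix_2)^k:0\le k\le M\}.
\]
On the circle these polynomials span the trigonometric polynomials of degree at most $M$. Assumption~\ref{ass:main}(b) and (c) supply the other hypotheses of Lemma~\ref{lem:moment}. Hence $f\wedge r=\tf\wedge r$ for some $r\in(R,R')$, which contradicts the choice of $R$.

If $R_0>\sup\rho_\Omega$, then $\rho_{\tO}=\rho_\Omega=:\rho$, and $\rho$ is smooth. The domain $\Omega_\rho$ lies in both $\Omega$ and $\tO$, and its boundary lies in both boundaries. By connectedness, $\Omega=\Omega_\rho=\tO$.
\end{proof}

\begin{remark}
The number of derivatives in Theorem~\ref{thm:main} cannot be reduced. Let $f=1+\eta\cos((M+1)\psi)$ with $\eta>0$ small. Then $\Omega_f$ is convex and satisfies Assumption~\ref{ass:main} with $M+1$ in place of $M$. By rotational symmetry, the records \eqref{eq:data} with $1\le k\le M$ vanish at the origin. All rotated copies of $\Omega_f$ therefore have the same records up to order $M$.
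\end{remark}

With several observation points, no condition on the shape is needed.

\begin{corollary}\label{cor:finite}
For every domain $\Omega\subset\R^2$ there is a finite set $Q\subset\Omega$ with the following property. If a domain $\tO\supset Q$ satisfies
\[
N_{\tO}(p,\cdot)=N_\Omega(p,\cdot),\qquad\nabla_xN_{\tO}(p,\cdot)=\nabla_xN_\Omega(p,\cdot)\qquad\text{for all }p\in Q,
\]
then $\tO=\Omega$.
\end{corollary}

\begin{proof}
To each $y\in\overline\Omega$ we assign a point $p$ and a radius $R_0$ for which Assumption~\ref{ass:main}, centred at $p$, holds with $M=1$.

If $y\in\Omega$, take $p=y$ and $R_0=\operatorname{dist}(y,\partial\Omega)$. The assumption is then void. If $y\in\partial\Omega$, take $p=y-\ell\nu(y)$ with $\ell$ small. The exit radius $\rho$ from $p$ has a unique global minimum, equal to $\ell$, which is nondegenerate and has transversal exit. For $R_0$ slightly larger than $\ell$, semicontinuity shows that $\{\rho<R_0\}$ lies in an arc on which $\rho''>0$. So the assumption holds.

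In both cases, $\{p+r\omega:r\le\rho(\omega),\ r<R_0\}$ is a neighbourhood of $y$ in $\overline\Omega$. Choose finitely many of these sets that cover $\overline\Omega$, and let $Q$ be the set of their centres. By Theorem~\ref{thm:main}, $\Omega\subset\tO$ and $\partial\Omega\subset\partial\tO$. Since $\tO$ is connected, $\tO=\Omega$.
\end{proof}

\section{Example: Convex drums}\label{sec:5}

We now verify Assumption~\ref{ass:main} for convex plane domains. The curvature $\kappa\ge0$ is allowed to vanish, and the observation point $p$ varies.

\subsection{Counting minima}

Let $\Omega_{[M]}$ be the set of $p\in\Omega$ for which the function $y\mapsto|y-p|$ on $\partial\Omega$ has only nondegenerate critical points and at most $M$ local minima. This set is open. The next lemma is a form of Hann's theorem \cite{Hann} that the mean number of normals through a point of a plane convex body is at most $12$. We include the short proof.

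\begin{lemma}\label{lem:count}
For every convex domain $\Omega\subset\R^2$ and every $M\ge1$,
\[
|\Omega\setminus\Omega_{[M]}|<\frac{6}{M+1}\,|\Omega| .
\]
\end{lemma}

\begin{proof}
Let $Y(s)$ parametrize $\partial\Omega$ by arclength, and let $\ell(s)$ be the length of the normal chord at $Y(s)$. The map
\[
\Phi(s,t)=Y(s)-t\nu(s),\qquad0<t<\ell(s),
\]
has Jacobian $\pm(1-\kappa t)$. The critical points of $\frac12|Y(s)-p|^2$ correspond to the preimages of $p$ under $\Phi$, and the second derivative there is $1-\kappa t$. By Sard's theorem, all critical points are nondegenerate for almost every $p$. Let $L(p)$ be the number of local minima. By the area formula, and because $\kappa\not\equiv0$,
\[
\int_\Omega L(p)\dd p=\int_{\partial\Omega}\int_0^{\ell(s)}(1-\kappa t)_+\dd t\dd s<\int_{\partial\Omega}\ell(s)\dd s .
\]
Let $h$ be the support function of $\Omega$, with the origin at the centroid. Minkowski's inequality $h(-\nu)\le2h(\nu)$ \cite[\S34]{BF} gives
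\[
\ell\le h(\nu)+h(-\nu)\le3\,Y\cdot\nu .
\]
Since $\int_{\partial\Omega}Y\cdot\nu\dd s=2|\Omega|$, we obtain $\int_\Omega L\dd p<6|\Omega|$. The lemma follows from Markov's inequality.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^2$ be a convex domain and let $p\in\Omega_{[M]}$. If $\tO\subset\R^2$ is any domain containing $p$, and
\[
(\partial_{x_1}+i\partial_{x_2})^kN_{\tO}(p,\cdot)=(\partial_{x_1}+i\partial_{x_2})^kN_\Omega(p,\cdot),\qquad k=0,\dots,M,
\]
then $\tO=\Omega$. Almost every point of $\Omega$ belongs to some $\Omega_{[M]}$. The open set $\Omega_{[5]}$ is nonempty, and $\Omega_{[11]}$ contains more than half of the area of $\Omega$.
\end{theorem}

\begin{proof}
Move $p$ to the origin. By convexity every exit is transversal, and $\psi$ is a smooth parameter on $\partial\Omega$. Part (b) of Assumption~\ref{ass:main} holds because the critical points of $\rho_\Omega$ are nondegenerate. Part (c) holds by Remark~\ref{rem:minima}. Theorem~\ref{thm:main} now applies with any $R_0>\sup\rho_\Omega$. The remaining statements follow from Lemma~\ref{lem:count}.
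\end{proof}

\begin{example}
Suppose that $\kappa>0$, and that $\kappa'$ has at most $2M$ zeros, each of finite order. Then the conclusion of Theorem~\ref{thm:convex} holds at \emph{every} $p\in\Omega$.

Indeed, $\kappa'$ would vanish to infinite order at a flat point of $\rho_\Omega$, so Assumption~\ref{ass:main}(b) holds. By a theorem of Blaschke \cite{Bla}, an oval that crosses a circle $2L$ times has at least $2L$ vertices. If $\{\rho_\Omega<r\}$ has more than $M$ components, then the same is true for a slightly smaller regular value of $\rho_\Omega$. The corresponding circle crosses $\partial\Omega$ more than $2M$ times, which is impossible. So (c) holds as well.

In particular, five real records ($M=2$) at an arbitrary interior point determine any smooth domain that is sufficiently $C^4$-close to a given noncircular ellipse.
\end{example}

\section{Discussion}

Finitely many records at one point determine a smooth convex drum, although the singularities of the echoes see only the reflection points of returning rays. The number of derivatives that we use is set by the number of arcs in which a circle about the source leaves the domain. Under axial symmetry and a monotonicity condition, the local Weyl function alone suffices.

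Several questions remain. We have not shown that $N_\Omega(p,\cdot)$ alone determines a general convex domain up to congruence, and we do not claim that the universal order $5$ is the best possible. Our argument uses only the first reflection, so it stops at the first shadow boundary. Later reflections may allow fewer records. We also prove no global stability estimate, which would require control of these later reflections.

\end{document}
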